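# A spectral gap proof of Gouëzel's local limit theorem for skew products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gouëzel proved exponential mixing and the central and local limit theorems for circle extensions of nonuniformly expanding maps with a possibly singular invariant measure. His proof works around the lack of a spectral gap. We show that the induced transfer operator does have a spectral gap, on a space defined by Hajłasz-type majorants. This gives a short, self-contained proof. It also lowers the regularity of the observable from $C^6$ to Hölder and weakens the covering hypothesis.

## 1. Introduction

### 1.1 Setting and statement

Let $X$ be a compact Riemannian manifold, possibly with boundary. Let $T:X\to X$ be measurable, let $\phi:X\to\mathbb R$ be Lipschitz, and put
$$\mathcal T(x,\omega)=(Tx,\omega+\phi(x)),\qquad \omega\in\mathbb S^1=\mathbb R/2\pi\mathbb Z .$$
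Let $Y\subset X$ be a connected open set of finite diameter for its path metric $d$. Let $\mu$ be a probability measure with full support in $Y$. We assume the following.

**(H1)** $Y$ is partitioned mod $0$ into at most countably many open sets. On each of them an integer $r\ge1$ is given, and $F=T^r$ maps the set diffeomorphically onto $Y$. Let $\mathcal H_n$ be the set of inverse branches of $F^n$, and let $r_h$ be the value of $r$ on $hY$ for $h\in\mathcal H_1$. There is $\kappa>1$ such that each $h\in\mathcal H_1$ satisfies $c_h|v|\le|Dh\,v|\le\kappa^{-1}|v|$ for some $c_h>0$.

**(H2)** $F$ preserves $\mu$. The Jacobians $p_h$, defined by $\mu(hA)=\int_Ap_h\,d\mu$, satisfy $\sup_{h\in\mathcal H_1}\|D\log p_h\|_\infty<\infty$.

**(H3)** The maps $T^j\circ h$, for $h\in\mathcal H_1$ and $0\le j\le r_h$, are uniformly bounded in $C^1$.

**(H4)** $\int e^{\varepsilon_0r}d\mu<\infty$ for some $\varepsilon_0>0$. The map $T$ is mixing for the invariant probability $\tilde\mu=\bar r^{-1}\sum_{j\ge0}T^j_*(\mu|_{\{r>j\}})$, where $\bar r=\int r\,d\mu$.

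**(H5)** *Weak Federer property.* For every $M>1$ there is $D>1$ such that the following holds for all small $\eta$. There are finitely many disjoint balls $B(x_i,M\eta)$, compactly contained in $Y$, and sets $A_i\subset B(x_i,DM\eta)$ covering $Y$ mod $0$, such that
$$\mu(B(y,\eta))\ge\mu(A_i)/D\quad\text{for all }y\in B(x_i,(M-1)\eta).$$

**(H6)** The functions $\phi_h=\sum_{j<r_h}\phi\circ T^j\circ h$ are $C^1$, as they are whenever $\phi\in C^1$. There is no $\chi\in C^1(Y)$ such that $\phi_h+\chi\circ h-\chi$ is constant for every $h\in\mathcal H_1$.

These are the hypotheses of Gouëzel [G, §§1.2–1.3], with his normalisation of $\mu$. He also requires $\phi\in C^1$, and that (H5) hold uniformly on all cylinders $hY$, $h\in\bigcup_{n\ge0}\mathcal H_n$.

Let $\nu=\tilde\mu\otimes d\omega$, with $d\omega$ normalised. Fix $\beta\in(0,1]$ and let $\|\cdot\|_\beta$ be the $\beta$-Hölder norm. Let $\psi:X\times\mathbb S^1\to\mathbb R$ be $\beta$-Hölder with $\int\psi\,d\nu=0$, and put $S_n\psi=\sum_{j<n}\psi\circ\mathcal T^j$. Call $\psi$ *aperiodic* if there are no $a\in\mathbb R$, $b>0$ and measurable $u$ with $\psi=u-u\circ\mathcal T+a \pmod b$ almost everywhere. Put
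$$c_n(t)=c_n(t;f,g)=\int e^{itS_n\psi}\,f\circ\mathcal T^n\;g\,d\nu .$$

**Theorem 1.** *Assume (H1)–(H6). The following statements hold for $\|f\|_\infty\le1$ and $\|g\|_\beta\le1$, with constants $C,c>0$ and $\theta<1$ independent of $f,g,n,t$.*

*(a) $|c_n(0)-\int f\,d\nu\int g\,d\nu|\le C\theta^n$. In particular the series $\sigma^2=\int\psi^2d\nu+2\sum_{n\ge1}\int\psi\cdot\psi\circ\mathcal T^nd\nu$ converges.*

*(b) If $\sigma^2>0$, there is $t_0>0$ such that for $t\in[-t_0,t_0]$,*
$$\Big|c_n(t)-\Big(1-\frac{\sigma^2t^2}2\Big)^n\int f\,d\nu\int g\,d\nu\Big|\le C\big(\theta^n+|t|(1-ct^2)^n\big).$$

*(c) If $\psi$ is aperiodic, then $\sigma^2>0$. For every $t_1>t_0$ we then have $|c_n(t)|\le C\theta^n$ for real $t$ with $t_0\le|t|\le t_1$, where $C,\theta$ depend on $t_1$.*

*(d) If $\sigma^2>0$, then $S_n\psi/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$. If $\psi$ is aperiodic, $I$ is a compact interval and $k_n/\sqrt n\to k\in\mathbb R$, then*
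$$\sqrt n\;\nu\{S_n\psi\in I+k_n\}\longrightarrow|I|\,\frac{e^{-k^2/2\sigma^2}}{\sigma\sqrt{2\pi}} .$$

### 1.2 Previous work

Theorem 1 contains Theorems 1.7, 1.9, 1.11 and 1.12 of [G], in the arXiv numbering. There (b), (c) and the local limit theorem are proved for $\psi,g\in C^6$. To our knowledge, [G] is still the only proof in this generality.

For uniformly hyperbolic bases, Dolgopyat had earlier proved mixing estimates [D2] and central limit theorems [D3]. For smooth maps and absolutely continuous measures, spectral gaps on Sobolev-type spaces go back to Tsujii [T] and Faure [F]. Such gaps yield local limit theorems in the work of Chung, Nakano and Wittsten [CNW] and of Castorrini and Fernando [CF]. These results do not cover singular measures.

In [G], each Fourier mode in $\omega$ is estimated by Dolgopyat's cone method [D1], in a norm that depends on the mode. Multiplication by $e^{it\psi}$ mixes the modes. The proof therefore studies a random walk on frequencies, induces in both space and frequency, controls the excursions, and reconstructs the operator in several stages.

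### 1.3 What is new

We prove a single Lasota–Yorke inequality, on a single Banach space, for the induced operator twisted by $e^{it\psi}$ (Theorem 6). The twist contributes only a lower-order term, so the interaction between modes never has to be analysed. The cone method is replaced by a Poincaré-type inequality (Lemma 3) and the formula for the variance of a random variable. The rest is the classical Nagaev–Guivarc'h method [GH], applied to one scalar generating function.

The proof of Theorem 1 is in §§2–5. In §6 we also recover the application to Farey fractions [G, Theorems 1.1 and 1.2], now for Hölder observables. The supplementary regularity statements for coboundaries [G, Propositions 1.8 and 1.10] are not needed for Theorem 1, and we prove them only in the Farey case.

Several ideas are borrowed. Pointwise majorants are due to Hajłasz [Ha], and their scale-by-scale version to Koskela, Yang and Zhou [KYZ]. Other Besov spaces were used for transfer operators by Arbieto and Smania [AS]. Cancellation between two branches is Dolgopyat's idea [D1]. The first half of the proof of Lemma 4 follows [AGY] and [G]. The generating function is that of operator renewal theory [S], [G].

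We use no result of [G]. Besides textbook facts, including analytic perturbation of a simple isolated eigenvalue [K], the proof uses the following.

**Hennion's theorem** [He]. *Let $Q$ be a bounded operator on a Banach space $\mathcal B$ whose unit ball is totally bounded for a second norm $\|\cdot\|$. If $\|Q^nv\|_{\mathcal B}\le C\rho^n\|v\|_{\mathcal B}+C_n\|v\|$ for all $n$ and $v$, then the essential spectral radius of $Q$ is at most $\rho$.*

## 2. The space

### 2.1 Branches

In §§2–3, constants do not depend on the number of iterates or on the branch.

For $h\in\mathcal H_n$, let $r_h$ be the total number of iterates of $T$ that make up $F^n$ on $hY$. Define $p_h$ and $\phi_h$ as above, and put $\mu_h=\mu(hY)$. Then $\sum_{h\in\mathcal H_n}p_h=1$ almost everywhere, and
$$p_{\ell h}=(p_\ell\circ h)\,p_h,\qquad\phi_{\ell h}=\phi_\ell\circ h+\phi_h .$$
Summing a geometric series gives $\|D\log p_h\|_\infty\le C$. Since $Y$ has finite diameter,
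$$p_h\asymp\mu_h,\qquad\|p_h\|_\beta\le C\mu_h,\qquad\mu_{\ell h}\asymp\mu_\ell\mu_h.\tag{1}$$

If $h=h_n\cdots h_1$, then $\|D\phi_h\|_\infty\le C\sum_i\kappa^{-i}r_{h_i}$ by (H3). Under the weights $\mu_h$, each $r_{h_i}$ has the law of $r$, because $\mu$ is invariant. Hence $r_h$ has finite moments of all orders for each $n$, and by Minkowski's inequality
$$\|D\phi_h\|_\infty\le Cr_h,\qquad\sum_{h\in\mathcal H_n}\mu_h\|D\phi_h\|_\infty^2\le C.\tag{2}$$

Let $m=\mu\otimes d\omega$. We write $\|\cdot\|$ for the norm of $L^2(m)$ or $L^2(\mu)$, and $|\cdot|_2$ for that of $L^2(\mathbb S^1)$. We view $v\in L^2(m)$ as a map $x\mapsto v(x)\in L^2(\mathbb S^1)$, with Fourier coefficients $v_k(x)$. Put
$$(v\circ h)(x,\omega)=v(hx,\omega),\qquad(\tau_\Phi v)(x,\omega)=v(x,\omega-\Phi(x)),$$
where $\Phi$ is a real function on $Y$ or a constant.

The map $\mathcal F=\mathcal T^r$ preserves $m$. Its transfer operator $L$ is the adjoint of the isometry $v\mapsto v\circ\mathcal F$, and
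$$L^nv=\sum_{h\in\mathcal H_n}p_h\,\tau_{\phi_h}(v\circ h).\tag{3}$$

### 2.2 The norm

An *$s$-majorant* of $v$ is a measurable function $G:Y\to[0,\infty]$ such that
$$|v(x)-v(y)|_2\le G(x)+G(y)\quad\text{whenever }d(x,y)\le s.$$
Let $o_s(v)$ be the infimum of $\|G\|$ over all $s$-majorants. Since $G$ may be infinite on a null set, $o_s$ is a well-defined seminorm on $L^2(m)$. It is nondecreasing in $s$, and $o_s(v)\le\|v\|$.

Fix $\alpha=\beta/2$ and set
$$[v]_x^2=\int_0^\infty o_s(v)^2\frac{ds}{s^{1+2\alpha}},\qquad
[v]_\omega^2=\int_0^\infty\|\tau_sv-v\|^2\frac{ds}{s^{1+2\alpha}}=c_\alpha\sum_k|k|^{2\alpha}\|v_k\|^2 .$$
Let $\mathcal B$ be the space of those $v$ for which
$$\|v\|_{\mathcal B}=\|v\|+[v]_\omega+[v]_x<\infty.$$
By Fatou's lemma both seminorms are lower semicontinuous on $L^2(m)$. Hence $\mathcal B$ is complete, and the triangle inequality applies to series converging in $L^2$. The space contains the constants. It is preserved by Fourier projections in $\omega$ and by composition with Lipschitz maps $\mathbb C\to\mathbb C$.

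**Lemma 2.**

*(i) The unit ball of $\mathcal B$ is totally bounded in $L^2(m)$. If $[v]_x=0$, then $v$ does not depend on $x$.*

*(ii) $[\xi v]_*\le\|\xi\|_\infty[v]_*+C\|\xi\|_\beta\|v\|$ for $*\in\{x,\omega\}$. For $*=\omega$, the supremum of the Hölder norms of $\xi$ on the fibres may replace $\|\xi\|_\beta$.*

*(iii) If $\Phi$ is $K$-Lipschitz, then $[\tau_\Phi v]_\omega=[v]_\omega$ and $[\tau_\Phi v]_x\le[v]_x+CK^\alpha[v]_\omega$.*

*(iv) With sums over $h\in\mathcal H_n$,*
$$\sum\mu_h\|v\circ h\|^2\le C\|v\|^2,\qquad\sum\mu_h[v\circ h]_\omega^2\le C[v]_\omega^2,\qquad\sum\mu_h[v\circ h]_x^2\le C\kappa^{-2\alpha n}[v]_x^2 .$$

*Proof.* (i) By (H5), $Y$ has a finite partition mod $0$ into sets of diameter at most $s$. Let $E$ be the corresponding conditional expectation in $x$. For an $s$-majorant $G$ we have $|v-Ev|_2\le G+EG$. Thus
$$\|v-Ev\|\le2o_s(v)\le Cs^\alpha[v]_x,$$
where the last step uses monotonicity in $s$. The modes $|k|>k_0$ have total norm at most $Ck_0^{-\alpha}[v]_\omega$. So the inclusion $\mathcal B\to L^2$ is a norm limit of operators of finite rank. For the second claim, use the trivial partition and $s=\operatorname{diam}Y$.

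(ii) Put $\delta_s=2\|\xi\|_\beta\min(1,s^\beta)$. Then $\|\tau_s(\xi v)-\xi v\|\le\|\xi\|_\infty\|\tau_sv-v\|+\delta_s\|v\|$. If $G$ is an $s$-majorant of $v$, then $\|\xi\|_\infty G+\delta_s|v|_2$ is one of $\xi v$. Integrate in $s$, using $0<\alpha<\beta$.

(iii) The equality is clear. If $G$ is an $s$-majorant of $v$, then
$$G+\Big(\sum_k\min(2,Ks|k|)^2|v_k|^2\Big)^{1/2}$$
is one of $\tau_\Phi v$. Now use $\int_0^\infty\min(2,Ks|k|)^2s^{-1-2\alpha}ds=C|Kk|^{2\alpha}$.

(iv) By (1), for every function $G$ on $Y$,
$$\sum\mu_h\|G\circ h\|^2\le C\sum\int p_h\,|G\circ h|^2d\mu=C\|G\|^2 .$$
This gives the first two bounds. If $G$ is a $\kappa^{-n}s$-majorant of $v$, then $G\circ h$ is an $s$-majorant of $v\circ h$. Hence $\sum\mu_ho_s(v\circ h)^2\le Co_{\kappa^{-n}s}(v)^2$. Integrate in $s$. ∎

Apply (ii) and (iii) to each term of (3), and use (1), (2), Cauchy–Schwarz and (iv). This gives the crude bound
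$$\|L^n(\xi v)\|_{\mathcal B}\le C\sum_{h\in\mathcal H_n}\mu_hr_h\|\xi\circ h\|_\beta\|v\circ h\|_{\mathcal B}\le C\Big(\sum_{h\in\mathcal H_n}\mu_hr_h^2\|\xi\circ h\|_\beta^2\Big)^{1/2}\|v\|_{\mathcal B}.\tag{4}$$

## 3. Contraction in the fibre direction

The first lemma says that two functions varying slowly in $x$ cannot differ by a rapidly varying phase.

**Lemma 3.** *For every $K\ge1$ there is $C_K$ such that, if $\Phi\in C^1(Y)$ and $K^{-1}\le|D\Phi|\le K$ everywhere, then for all $u,w\in\mathcal B$,*
$$[w]_\omega\le C_K\big([u-\tau_\Phi w]_\omega+[u]_x+[w]_x+\|w\|\big).$$

*Proof.* Put $e=u-\tau_\Phi w$. Let $u^j,w^j,e^j$ be the projections on the modes $2^j\le|k|<2^{j+1}$. For $j\ge j_0(K)$, apply (H5) with
$$M=16K^2,\qquad\eta=2^{-j}/(4K).$$
We may take the $A_i$ disjoint.

There are points $y_i,y_i'\in B(x_i,(M-1)\eta)$ with $\Phi(y_i')-\Phi(y_i)=4K\eta$. Indeed, start from $y_i=x_i$ and follow an integral curve of the continuous field $\nabla\Phi/|\nabla\Phi|$ for a length at most $4K^2\eta$. If $Y$ meets $\partial X$, start instead from a point within $10K^2\eta$ of $x_i$ and at distance at least $5K^2\eta$ from $\partial X$. Such a point exists for small $\eta$.

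Let $x\in A_i$, $y\in B_i:=B(y_i,\eta)$ and $y'\in B_i':=B(y_i',\eta)$. Then $\Phi(y')-\Phi(y)\in[2K\eta,6K\eta]$. For the modes considered, $|k|(\Phi(y')-\Phi(y))$ therefore lies in $[1/2,3]$. Hence
$$\tfrac13|w^j(x)|_2\le\big|(\tau_{\Phi(y)}-\tau_{\Phi(y')})\,w^j(x)\big|_2 .$$

Let $s_j=2DM\eta$, so that $d(x,y),d(x,y')\le s_j$. Let $G$ be the sum of an $s_j$-majorant of $u$ and one of $w$. These are also majorants of $u^j$ and $w^j$, so
$$|u^j(x)-\tau_{\Phi(y)}w^j(x)|_2\le G(x)+Q(y),\qquad\text{where }Q=G+|e^j|_2 .$$
The same holds with $y'$ in place of $y$. Consequently
$$\tfrac13|w^j(x)|_2\le2G(x)+Q(y)+Q(y').$$

Square this, average over $y\in B_i$ and $y'\in B_i'$, and integrate over $x\in A_i$, all with respect to $\mu$. Both $\mu(B_i)$ and $\mu(B_i')$ are at least $\mu(A_i)/D$, and the sets $B_i\cup B_i'$ are pairwise disjoint. Summing over $i$ gives $\|w^j\|^2\le C\|G\|^2+CD\|Q\|^2$. Taking the infimum over the majorants,
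$$\|w^j\|^2\le C_K\big(\|e^j\|^2+o_{s_j}(u)^2+o_{s_j}(w)^2\big).$$

Multiply by $2^{2\alpha j}$ and sum over $j\ge j_0$. Since $s_j$ is a constant multiple of $2^{-j}$, monotonicity of $o_s$ gives $\sum_j2^{2\alpha j}o_{s_j}(\cdot)^2\le C_K[\cdot]_x^2$. The modes $|k|<2^{j_0}$ contribute at most $C_K\|w\|^2$ to $[w]_\omega^2$. ∎

Next we show that Lemma 3 applies to a fixed proportion of all branches.

**Lemma 4.** *There are $K\ge1$, $n_0$ and $a,b\in\mathcal H_{n_0}$ such that, for every $n\ge0$, the set*
$$\mathcal G_n=\{\ell\in\mathcal H_n:\ K^{-1}\le|D(\phi_{\ell a}-\phi_{\ell b})|\le K\text{ on }Y\}$$
*satisfies $\sum_{\ell\in\mathcal G_n}\mu_\ell\ge1/2$.*

*Proof.* Fix $h_0\in\mathcal H_1$ and $x_0\in Y$. The series
$$\chi=\sum_{j\ge0}\big(\phi_{h_0}\circ h_0^j-\phi_{h_0}(h_0^jx_0)\big)$$
converges in $C^1$, and $D\phi_{h_0^q}\to D\chi$ uniformly as $q\to\infty$. By (H6) there is $h_1\in\mathcal H_1$ such that $\Psi=\phi_{h_1}+\chi\circ h_1-\chi$ is not constant. So $|D\Psi|$ is bounded below on some ball.

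Almost every point lies in cylinders of arbitrarily small diameter, and $\mu$ has full support. The ball therefore contains a cylinder $h_2Y$, with $h_2\in\bigcup_n\mathcal H_n$. By (H1), $|D(\Psi\circ h_2)|\ge3c$ on $Y$ for some $c>0$.

Put $a=h_0^qh_1h_2$ and $b=h_0^{q+1}h_2$. Then $D(\phi_a-\phi_b)\to D(\Psi\circ h_2)$ uniformly as $q\to\infty$.

By (2) and Chebyshev's inequality, there is $K_0$ independent of $n$ such that the branches $\ell\in\mathcal H_n$ with $\|D\phi_\ell\|_\infty\le K_0$ have total weight at least $1/2$. Fix $q$ so large that $|D(\phi_a-\phi_b)|\ge2c$ and $2K_0\kappa^{-q}\le c$. For these $\ell$, the function
$$\phi_{\ell a}-\phi_{\ell b}=(\phi_a-\phi_b)+\phi_\ell\circ a-\phi_\ell\circ b$$
has a derivative whose norm lies between $c$ and $\|D(\phi_a-\phi_b)\|_\infty+c$. ∎

For $w\in L^2(m)$ put
$$\mathcal E_N(w)=\|w\|+\Big(\sum_{h\in\mathcal H_N}\mu_h[w\circ h]_x^2\Big)^{1/2}.$$

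**Proposition 5.** *There are $\rho_0<1$ and $C$ such that, for all $N\ge n_0$ and all $w$,*
$$[L^Nw]_\omega\le\rho_0[w]_\omega+\mathcal E_N(w),\qquad[L^Nw]_x\le C[w]_\omega+C\mathcal E_N(w).$$

*Proof.* Assume that the right sides are finite. Write $W=L^Nw=\sum p_hW_h$, with $W_h=\tau_{\phi_h}(w\circ h)$. By (1) and Lemma 2(ii),(iii),
$$[W]_x\le C\sum\mu_h\big([w\circ h]_x+\|D\phi_h\|_\infty^\alpha[w\circ h]_\omega+\|w\circ h\|\big).$$
The second inequality follows from Cauchy–Schwarz, (2) and Lemma 2(iv).

For the first, apply the variance formula to the $k$-th Fourier coefficients:
$$\sum_hp_h|W_{h,k}-W_k|^2=\sum_hp_h|w_k\circ h|^2-|W_k|^2 .$$
Multiply by $c_\alpha|k|^{2\alpha}$, integrate over $Y$, and sum over $k$. With (1), this gives
$$\sum_h\mu_h[W_h-W]_\omega^2\le C\big([w]_\omega^2-[W]_\omega^2\big).\tag{5}$$

Put $\epsilon_h=[W_h-W]_\omega+[w\circ h]_x+\|w\circ h\|$. For $\ell\in\mathcal G_{N-n_0}$, apply Lemma 3 to the pair $(w\circ\ell b,\ w\circ\ell a)$ with $\Phi=\phi_{\ell a}-\phi_{\ell b}$. The first term on its right side equals $[W_{\ell b}-W_{\ell a}]_\omega$, so $[W_{\ell a}]_\omega\le C(\epsilon_{\ell a}+\epsilon_{\ell b})$. Hence also
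$$[W]_\omega\le C(\epsilon_{\ell a}+\epsilon_{\ell b}).$$

Square this, multiply by $\mu_\ell$, and sum over $\ell\in\mathcal G_{N-n_0}$. As $a$ and $b$ are fixed, (1) gives $\mu_\ell\le C\min(\mu_{\ell a},\mu_{\ell b})$. By Lemma 4, (5) and Lemma 2(iv),
$$[W]_\omega^2\le C\sum_h\mu_h\epsilon_h^2\le C_1\big([w]_\omega^2-[W]_\omega^2+\mathcal E_N(w)^2\big).$$
The claim follows with $\rho_0^2=C_1/(1+C_1)$. ∎

## 4. The spectral gap

For $z,t\in\mathbb C$ put $e_j=z^je^{itS_j\psi}$, so that $e_{i+j}=e_i\cdot e_j\circ\mathcal T^i$. Define
$$R(z,t)v=L(e_rv).$$

Let $h\in\mathcal H_n$ and $j\le r_h$. By (H1) and (H3), the map $(x,\omega)\mapsto\mathcal T^j(hx,\omega)$ is $Cr_h$-Lipschitz. Hence, for $i+j\le r_h$,
$$\|g\circ\mathcal T^j\circ h\|_\beta\le Cr_h\|g\|_\beta,\qquad\|e_i\circ\mathcal T^j\circ h\|_\beta\le C(1+|t|)\,r_h^2\,\vartheta^{r_h},\tag{6}$$
where $\vartheta=\max(1,|z|)\,e^{|\operatorname{Im}t|\,\|\psi\|_\infty}$.

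Fix $\varepsilon>0$ with $2\varepsilon(1+\|\psi\|_\infty)<\varepsilon_0$, and let
$$\Omega=\{(z,t):\ |z|<e^\varepsilon,\ |\operatorname{Im}t|<\varepsilon\}.$$
By (4), (6) and (H4), the sum over branches that defines $R(z,t)$ converges in operator norm on $\mathcal B$, locally uniformly in $\Omega$. Each term is holomorphic in $(z,t)$, so $R$ is holomorphic on $\Omega$.

**Theorem 6.** *There are $N\ge1$, $\rho<1$ and an equivalent norm $\|\cdot\|_*$ on $\mathcal B$ such that, for real $t$ and $|z|\le1$,*
$$\|R(z,t)^Nv\|_*\le\rho\|v\|_*+C_t\|v\|.\tag{7}$$
*In particular, $R(z,t)$ has essential spectral radius less than $1$.*

*Proof.* We have $R(z,t)^Nv=L^N(\xi v)$, where $\xi=e_{r_h}$ on $hY\times\mathbb S^1$ for $h\in\mathcal H_N$. Let $\xi_J$ equal $\xi$ on the cylinders with $r_h\le J$, and $0$ elsewhere. Put $w=\xi_Jv$. Since $|\xi_J|\le1$, (6) and Lemma 2(ii),(iv) give
$$[w]_\omega\le[v]_\omega+C_{J,t}\|v\|,\qquad\mathcal E_N(w)\le C\kappa^{-\alpha N}[v]_x+C_{J,t}\|v\|.$$

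Let $\|v\|_*=\|v\|+[v]_\omega+\delta[v]_x$, with $0<\delta\le1$. Proposition 5 gives
$$\|L^Nw\|_*\le(\rho_0+C\delta)[v]_\omega+C\kappa^{-\alpha N}[v]_x+C_{J,t}\|v\|,$$
where $C$ is independent of $N,J,\delta,z,t$. Choose $\delta$ so that $\rho_1=\rho_0+C\delta<1$. Then choose $N\ge n_0$ so that $C\kappa^{-\alpha N}\le\rho_1\delta$. We obtain
$$\|L^Nw\|_*\le\rho_1\|v\|_*+C_{J,t}\|v\|.$$

By (4) and (6), the remaining operator $v\mapsto L^N((\xi-\xi_J)v)$ has norm at most $C_t(\sum_{r_h>J}\mu_hr_h^6)^{1/2}$. This is less than $(1-\rho_1)/2$ for large $J$, which proves (7) with $\rho=(1+\rho_1)/2$.

Since $R(z,t)$ is a contraction of $L^2$, we can iterate (7). Lemma 2(i) and Hennion's theorem give the last assertion. ∎

## 5. Proof of Theorem 1

### 5.1 The generating function

Define functions on $Y\times\mathbb S^1$, with $r$ always evaluated at the initial point:
$$f^\flat=\sum_{j<r}e_j\,f\circ\mathcal T^j,\qquad g^\sharp=\sum_{j<r}(g\,e_{r-j})\circ\mathcal T^j,\qquad E=\sum_{j+n<r}(g\,e_n\,f\circ\mathcal T^n)\circ\mathcal T^j .$$
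By the definition of $\tilde\mu$, for small $|z|$,
$$\bar r\sum_{n\ge0}z^nc_n(t)=\int\sum_{j<r}\sum_{n\ge0}(g\,e_n\,f\circ\mathcal T^n)\circ\mathcal T^j\,dm .$$

The terms with $j+n<r$ add up to $E$. The others add up to $g^\sharp\cdot\big(\sum_{n\ge0}e_nf\circ\mathcal T^n\big)\circ\mathcal F$. Grouping by successive returns,
$$\sum_{n\ge0}e_n\,f\circ\mathcal T^n=\sum_{l\ge0}\Big(\prod_{i<l}e_r\circ\mathcal F^i\Big)f^\flat\circ\mathcal F^l .$$
By duality we obtain
$$\bar r\sum_{n\ge0}z^nc_n(t)=\int E\,dm+\int f^\flat\,(I-R(z,t))^{-1}Lg^\sharp\,dm.\tag{8}$$

By (H4), (4) and (6), the three objects $E\in L^1$, $f^\flat\in L^2$ and $Lg^\sharp\in\mathcal B$ are holomorphic on $\Omega$. They are locally bounded there, uniformly in $\|f\|_\infty,\|g\|_\beta\le1$. So singularities of (8) can come only from $(I-R)^{-1}$.

### 5.2 Fixed points

Let $t$ be real and $|z|\le1$. By Theorem 6, $I-R(z,t)$ is invertible unless $R(z,t)u=u$ for some nonzero $u\in\mathcal B$. In that case $\|u\|\le|z|\,\|u\|$, so $|z|=1$. Moreover $\langle e_ru,u\circ\mathcal F\rangle=\|u\|^2$, and equality in Cauchy–Schwarz gives
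$$u\circ\mathcal F=e_ru.\tag{9}$$
Conversely, (9) implies $R(z,t)u=u$.

**Lemma 7.** *If $u\in\mathcal B$, $|z|=1$ and $u\circ\mathcal F=z^ru$, then $u$ is constant.*

*Proof.* Suppose first that $u$ does not depend on $\omega$. Then $u\circ h=z^{-r_h}u$ for all $h\in\mathcal H_n$. Lemma 2(iv) gives $[u]_x^2\le C\kappa^{-2\alpha n}[u]_x^2$ for all $n$, so $u$ is constant.

In general, each mode $w=u_k(x)e^{ik\omega}$ satisfies the same equation as $u$. By the first case, $|w|$ is constant. Suppose $k\ne0$ and $w\ne0$, and normalise so that $|w|=1$. For every $q\ge1$, the power $w^q\in\mathcal B$ is fixed by $R(z^q,0)$. By (7), $\|w^q\|_*$ is bounded independently of $q$. This contradicts $[w^q]_\omega^2=c_\alpha|qk|^{2\alpha}$. So $u$ does not depend on $\omega$, and the first case applies. ∎

### 5.3 Small $t$: proof of (a) and (b)

Let $Z$ be the finite group of those $\zeta\in\mathbb C$ with $\zeta^{r_h}=1$ for all $h\in\mathcal H_1$. Then $R(\zeta z,t)=R(z,t)$ for $\zeta\in Z$. By Lemma 7, $I-R(z,0)$ is invertible for $|z|\le1$, $z\notin Z$.

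The eigenvalue $1$ of $L=R(1,0)$ is isolated, and its eigenfunctions are the constants. There is no Jordan block, since $\int Lv\,dm=\int v\,dm$. So the eigenvalue is simple, with projection $v\mapsto\int v\,dm$.

Near $(1,0)$, perturbation theory gives a holomorphic eigenvalue $\Lambda(z,t)$ and projection $\Pi(z,t)$ such that $(I-R)^{-1}-(1-\Lambda)^{-1}\Pi$ is holomorphic. We have
$$\partial_z\Lambda(1,0)=\int\partial_zR(1,0)1\,dm=\bar r\ne0.$$
Hence $1-\Lambda(\cdot,t)$ has a single zero near $1$, and it is simple. Write this zero as $1/\lambda(t)$. Then $\lambda$ is holomorphic and $\lambda(0)=1$.

By compactness there is $\theta<1$ with the following property for all small complex $t$. The only possible singularities of (8) in $|z|\le1/\theta$ are simple poles at the points $\zeta/\lambda(t)$, $\zeta\in Z$, and (8) is uniformly bounded on $|z|=1/\theta$. The residue theorem gives, uniformly on a complex disc around $t=0$,
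$$c_n(t)=\lambda(t)^nA_n(t)+O(\theta^n),\qquad A_n(t)=\sum_{\zeta\in Z}a_\zeta(t)\,\zeta^{-n}.\tag{10}$$
The $a_\zeta$ are holomorphic, and bounded uniformly in $f$ and $g$.

The number $a_\zeta(0)$ is a fixed multiple of $\int f^\flat dm\int g^\sharp dm$, evaluated at $(z,t)=(\zeta,0)$. It does not change if $f$ and $g$ are replaced by their averages over $\omega$. For these averages, $c_n(0)\to\int f\,d\nu\int g\,d\nu$, because $T$ is mixing. The sequence $A_n(0)$ is periodic and has this limit, so
$$A_n(0)=\int f\,d\nu\int g\,d\nu\quad\text{for all }n .$$
This proves (a). It follows from (a) that $\int(S_n\psi)^2d\nu=n\sigma^2+O(1)$.

Take $f=g=1$ and differentiate (10) at $t=0$, using Cauchy's estimates. First, $0=c_n'(0)=n\lambda'(0)+O(1)$, so $\lambda'(0)=0$. Next, $-\int(S_n\psi)^2d\nu=c_n''(0)=n\lambda''(0)+O(1)$. Hence
$$\lambda(t)=1-\sigma^2t^2/2+O(|t|^3).$$

Suppose $\sigma^2>0$ and put $c=\sigma^2/8$. For small real $t$, both $|\lambda(t)|$ and $1-\sigma^2t^2/2$ are at most $(1-ct^2)^2$. Therefore
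$$\big|\lambda(t)^n-(1-\sigma^2t^2/2)^n\big|\le Cn|t|^3(1-ct^2)^{2n}\le C|t|(1-ct^2)^n .$$
Since $A_n(t)=A_n(0)+O(|t|)$, (10) gives (b).

### 5.4 Other values of $t$: proof of (c)

Let $\psi$ be aperiodic. If $\sigma^2=0$, then $S_n\psi$ is bounded in $L^2(\nu)$ and has a weak limit point $u$. By (a), $S_n\psi-S_n\psi\circ\mathcal T=\psi-\psi\circ\mathcal T^n$ tends weakly to $\psi$. So $\psi=u-u\circ\mathcal T$, contradicting aperiodicity. Thus $\sigma^2>0$.

We claim that $I-R(z,t)$ is invertible for real $t\ne0$ and $|z|\le1$. Granting this, compactness shows that (8) is holomorphic and uniformly bounded on a disc of radius greater than $1$, for $t_0\le|t|\le t_1$. Cauchy's estimate then gives (c).

Suppose the claim fails, so that (9) holds with $|z|=1$ and $u\ne0$. By Lemma 7, $|u|$ is constant, say $|u|=1$. We must pass from (9) to an equation on $X\times\mathbb S^1$, although $r$ need not be a first return time.

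For $q\ge1$, define $w_q\in L^\infty(\nu)$ by
$$\int\varphi\,w_q\,d\nu=\int\sum_{j<r}(e_ju)^q\,\varphi\circ\mathcal T^j\,dm,\qquad\varphi\in L^1(\nu).$$
Replacing $\varphi$ by $e_1^q\,\varphi\circ\mathcal T$ shifts the range of $j$ to $1\le j\le r$. By (9), the terms $j=r$ and $j=0$ have the same integral, so the right side is unchanged. Taking $\varphi=\overline{w_q}$ and using equality in Cauchy–Schwarz, we get
$$w_q\circ\mathcal T=e_1^qw_q=z^qe^{iqt\psi}w_q.\tag{11}$$

Some $w_q$ is nonzero. To see this, extend $u$ to a Borel function of modulus $1$ on $X\times\mathbb S^1$, and put $\zeta_j=e_ju/(u\circ\mathcal T^j)$. Then $|\zeta_j|=1$ and $\zeta_0=1$. By dominated convergence,
$$\frac1Q\sum_{q=1}^Q\int\bar u^qw_q\,d\nu=\int\sum_{j<r}\frac1Q\sum_{q=1}^Q\zeta_j^q\,dm\ \longrightarrow\ \int\#\{j<r:\zeta_j=1\}\,dm\ge1 .$$

Take $q$ with $w_q\neq0$. By (a), $\mathcal T$ is ergodic, so $|w_q|$ is constant. Taking arguments in (11) contradicts aperiodicity, with $b=2\pi/(q|t|)$. This proves the claim.

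### 5.5 Proof of (d)

Take $f=g=1$. By (b), $c_n(s/\sqrt n)\to e^{-\sigma^2s^2/2}$, which is the central limit theorem.

Now let $\psi$ be aperiodic. Let $\varphi$ be continuous and integrable on $\mathbb R$, with compactly supported Fourier transform $\hat\varphi$. Then
$$\sqrt n\int\varphi(S_n\psi-k_n)\,d\nu=\frac{\sqrt n}{2\pi}\int\hat\varphi(t)\,e^{-itk_n}c_n(t)\,dt .$$
By (b) and (c), replacing $c_n(t)$ by $1_{|t|\le t_0}(1-\sigma^2t^2/2)^n$ causes an error $O(n^{-1/2})$. Substitute $t=s/\sqrt n$. By dominated convergence the limit is
$$\frac{e^{-k^2/2\sigma^2}}{\sigma\sqrt{2\pi}}\int\varphi .$$
Finally, it is classical that there are functions $\varphi_-\le1_I\le\varphi_+$ of this kind with $\int(\varphi_+-\varphi_-)$ arbitrarily small; see [V]. This proves the local limit theorem and completes the proof of Theorem 1. ∎

## 6. Application: Farey fractions

Nothing in this section is needed for Theorem 1. The circle may now have any length, which only rescales $\phi$.

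On $[0,1]$ let $h_A(x)=x/(1+x)$ and $h_B(x)=1/(2-x)$. Consider the Markov chain $(X_n)$ on $[0,1]\times\mathbb S^1$ that applies one of
$$\bar h_A(x,\omega)=(h_Ax,\ \omega+\log(1+x)),\qquad\bar h_B(x,\omega)=(h_Bx,\ \omega+\log(2-x)),$$
each with probability $1/2$. These are the inverse branches of a skew product $\mathcal T$ with $\phi(x)=\log\max(x,1-x)$.

The images of $[0,1]$ under words in $h_A,h_B$ are the *Farey intervals*, that is, the intervals with endpoints $p/q$ and $p'/q'$ such that $|p'q-pq'|=1$. The derivative of the corresponding word lies between $q^{-2}$ and $q'^{-2}$. Minkowski's measure $\tilde\mu$ gives mass $2^{-n}$ to the image under each word of length $n$. It has full support, and $(T,\tilde\mu)$ is a Bernoulli shift.

**Theorem 8.** *Let $X_0$ be any point.*

*(i) $|\mathbb E\,g(X_n)-\int g\,d\nu|\le C\theta^n\|g\|_\beta$.*

*(ii) Let $\psi$ be Hölder with $\int\psi\,d\nu=0$. If no continuous real $u$ satisfies $\psi\circ\bar h=u\circ\bar h-u$ for both maps $\bar h$, then $\sum_{j=1}^n\psi(X_j)$ satisfies the central limit theorem with $\sigma^2>0$.*

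*(iii) If moreover there are no $a\in\mathbb R$, $b>0$ and continuous $\mathbb R/b\mathbb Z$-valued $u$ with $\psi\circ\bar h=u\circ\bar h-u+a\pmod b$ for both maps, then these sums satisfy the local limit theorem as in Theorem 1(d).*

### 6.1 Checking the hypotheses

Take the first return map to $Y=(1/3,1/2)$. Its branches are $h=h_Ah_B^ih_A^j$ with $i\ge1$ and $j\ge0$. They satisfy $r_h=1+i+j$, $p_h=2^{-r_h}$ and $h'\le4/9$. Since $0<h_A',h_B'\le1$, hypotheses (H1)–(H4) hold, and $Z=\{1\}$.

*Proof of (H6).* We have $\phi_h=\frac12\log h'$, so $\phi_h'(x)=1/(h^{-1}(\infty)-x)$. Each $h\in\mathcal H_1$ is a hyperbolic element of $\mathrm{SL}_2(\mathbb Z)$. Its attracting fixed point $x_h^+\in hY$ and its repelling fixed point $x_h^-$ are conjugate quadratic irrationals. If $\chi$ existed as in (H6), then
$$\chi'(x)=\lim_n\phi_{h^n}'(x)=\frac1{x_h^--x}\quad\text{for every }h.$$
So $x_h^-$, and hence $x_h^+$, would not depend on $h$. This is false, since the sets $hY$ are disjoint.

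*Proof of (H5).* Let $Q=\lfloor(12M\eta)^{-1/2}\rfloor\ge3$. The fractions with denominator at most $Q$ cut $Y$ into Farey intervals $J$. The endpoints $p/q$, $p'/q'$ of such an interval, suitably ordered, satisfy $q\le q'\le Q<q+q'$.

The points $(p'+jp)/(q'+jq)$, $j\ge0$, cut $J$ into Farey intervals $K_0,K_1,\dots$. They satisfy
$$\tilde\mu(K_j)=2^{-j-1}\tilde\mu(J),\qquad|K_0|\ge6M\eta,\qquad|K_j|\le4Q^{-2}\le192M\eta .$$
The word mapping $[0,1]$ onto $K_j$ has distortion at most $4$ and scales $\tilde\mu$ by a constant. So a subinterval occupying a fixed proportion of the length of $K_j$ carries a fixed proportion of its mass.

Cut $J$ into equal intervals $J_0,J_1,\dots$ of length in $[3M\eta,6M\eta]$, numbered from $p'/q'$. Then $J_0\subset K_0$. Let $x_i$ be the midpoint of $J_i$. Put $A_0=J_0\cup J_1$ and $A_i=J_{i+1}$ for $i\ge1$, where an interval that does not exist is taken to be empty. Then $A_i\subset B(x_i,10M\eta)$.

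An interval of length $2\eta$ inside $B(x_i,M\eta)$ either contains some $K_j$ or meets some $K_j$ in length at least $\eta$. Its mass is therefore at least $c(M)\tilde\mu(K_j)$. Also $A_i\subset\bigcup_{l\ge j}K_l$ mod $0$, and this union has mass $2\tilde\mu(K_j)$. This proves (H5).

### 6.2 From averaged to pointwise estimates

Let $P_tv=\frac12\sum_{\bar h}(e^{it\psi}v)\circ\bar h$. Then
$$P_t^ng(X_0)=\mathbb E\Big[e^{it\sum_{j=1}^n\psi(X_j)}g(X_n)\Big],\qquad\int f\,P_t^ng\,d\nu=c_n(t;f,g).$$

**Lemma 9.** *Given $\theta<1$, there is $\theta_1<1$ such that the following holds, uniformly for bounded $t$ with $|\operatorname{Im}t|$ small. If $\|g\|_\beta\le K$ and $\|P_t^ng\|_{L^1(\nu)}\le K\theta^n$ for all $n$, then $\|P_t^ng\|_\infty\le CK\theta_1^n$.*

*Proof.* Put $\vartheta=e^{|\operatorname{Im}t|\,\|\psi\|_\infty}$. Words of length $n$ in $\bar h_A,\bar h_B$ are $C(n+1)$-Lipschitz, so $\|P_t^ng\|_\beta\le CK(n+1)^2\vartheta^n$.

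For Hölder $v$, let $v^*(x)=\sup_\omega|v(x,\omega)|$. Then $\|v^*\|_\beta\le\|v\|_\beta$, and for $0<\delta\le1$,
$$\int v^*d\tilde\mu\le C\delta^{-1}\|v\|_{L^1(\nu)}+\delta^\beta\|v\|_\beta .$$
The $2^n$ Farey intervals of generation $n$ have total length $1$. By Jensen's inequality, the average oscillation of $v^*$ on them is at most $2^{-\beta n}\|v\|_\beta$. Hence
$$\|P_t^nv\|_\infty\le\vartheta^n\big(C\delta^{-1}\|v\|_{L^1(\nu)}+(\delta^\beta+2^{-\beta n})\|v\|_\beta\big).$$
Take $\delta=\theta^{n/2}$, and $v=P_t^ng$ or $v=P_t^{n+1}g$. ∎

*Proof of Theorem 8.* By Lemma 9, the bounds of Theorem 1(a) and (c) hold pointwise. This gives (i).

Since $Z=\{1\}$, the coefficient $A_n(t)$ in (10) does not depend on $n$. So Lemma 9 applies to $g=P_t1-\lambda(t)$ for small complex $t$. On a smaller disc, $\lambda(t)^{-n}P_t^n1$ then converges uniformly, at an exponential rate. Its limit is bounded, holomorphic in $t$, and equal to $1$ at $t=0$. Thus
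$$P_t^n1=\lambda(t)^n(1+O(|t|))+O(\theta_1^n),$$
and (b) holds pointwise too. The argument of §5.5 now proves (ii) and (iii), once we show that the coboundaries that could obstruct them are continuous.

If $\sigma^2=0$, then by §5.4, $\psi=u-u\circ\mathcal T$ with $u\in L^2$ of mean zero. By mixing, $-\sum_{j=1}^nP_0^j\psi=u-P_0^nu$ tends weakly to $u$. By (i) the convergence is uniform, so $u$ has a continuous version.

Suppose $\psi=u-u\circ\mathcal T+a\pmod b$ with $u$ measurable. Put $t=2\pi/b$, $z_0=e^{-ita}$ and $w=e^{-itu}$. Choose a Hölder $g$ with $\int\bar wg\,d\nu=1$. By mixing, $z_0^nP_t^ng=w\,P_0^n(\bar wg)$ tends weakly to $w$. So $g_1=z_0P_tg-g$ satisfies $c_n(t;f,g_1)\to0$ for every bounded $f$.

By the analytic Fredholm theorem, a holomorphic family of Fredholm operators on a disc that is invertible at one point has a meromorphic inverse. By Theorem 6, this applies to $I-R(\cdot,t)$ on a disc of radius greater than $1$. Shrink the disc so that all poles lie in $|z|\le1$.

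For the pair $(f,g_1)$, the function (8) has no pole in $|z|\le1$, since its coefficients tend to $0$. Cauchy's estimate gives $\|P_t^ng_1\|_{L^1(\nu)}\le C\theta^n$. By Lemma 9, $z_0^nP_t^ng$ converges uniformly, so $w$ has a continuous version.

In both cases, the equation composed with $\bar h$ holds everywhere, since $\nu$ has full support. ∎

## References

[AS] A. Arbieto, D. Smania, *Transfer operators and atomic decomposition*, arXiv:1903.06943.

[AGY] A. Avila, S. Gouëzel, J.-C. Yoccoz, *Exponential mixing for the Teichmüller flow*, Publ. Math. IHÉS 104 (2006), 143–211.

[CF] R. Castorrini, K. Fernando, *Dolgopyat estimate for partially hyperbolic systems: limit theorems and exponential mixing*, arXiv:2611.06314.

[CNW] Y. M. Chung, Y. Nakano, J. Wittsten, *Quenched limit theorems for random U(1) extensions of expanding maps*, arXiv:2104.01606.

[D1] D. Dolgopyat, *On decay of correlations in Anosov flows*, Ann. of Math. 147 (1998), 357–390.

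[D2] D. Dolgopyat, *On mixing properties of compact group extensions of hyperbolic systems*, Israel J. Math. 130 (2002), 157–205.

[D3] D. Dolgopyat, *Limit theorems for partially hyperbolic systems*, Trans. Amer. Math. Soc. 356 (2004), 1637–1689.

[F] F. Faure, *Semiclassical origin of the spectral gap for transfer operators of a partially expanding map*, Nonlinearity 24 (2011), 1473–1498.

[G] S. Gouëzel, *Local limit theorem for nonuniformly partially hyperbolic skew-products and Farey sequences*, Duke Math. J. 147 (2009), 193–284; arXiv:math/0703670.

[GH] Y. Guivarc'h, J. Hardy, *Théorèmes limites pour une classe de chaînes de Markov et applications aux difféomorphismes d'Anosov*, Ann. Inst. H. Poincaré Probab. Statist. 24 (1988), 73–98.

[Ha] P. Hajłasz, *Sobolev spaces on an arbitrary metric space*, Potential Anal. 5 (1996), 403–415.

[He] H. Hennion, *Sur un théorème spectral et son application aux noyaux lipchitziens*, Proc. Amer. Math. Soc. 118 (1993), 627–634.

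[K] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1966.

[KYZ] P. Koskela, D. Yang, Y. Zhou, *Pointwise characterizations of Besov and Triebel–Lizorkin spaces and quasiconformal mappings*, Adv. Math. 226 (2011), 3579–3621.

[S] O. Sarig, *Subexponential decay of correlations*, Invent. Math. 150 (2002), 629–653.

[T] M. Tsujii, *Decay of correlations in suspension semi-flows of angle-multiplying maps*, Ergodic Theory Dynam. Systems 28 (2008), 291–317.

[V] J. D. Vaaler, *Some extremal functions in Fourier analysis*, Bull. Amer. Math. Soc. 12 (1985), 183–216.
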